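\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ql}{{\Q_l}}
\newcommand{\GQl}{{G_{\Q_l}}}
\newcommand{\Qlbar}{{\overline{\Q}_l}}
\newcommand{\Flbar}{{\overline{\F}_l}}
\newcommand{\rbar}{\bar{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\thetabar}{\overline{\theta}}
\newcommand{\tv}{{\widetilde{v}}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Wexplicit}{W^{\operatorname{explicit}}}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
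\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Serre weights for $U(3)$: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barnet-Lamb, Gee and Geraghty
that a mod $l$ Galois representation arising from a definite unitary
group of rank $3$ is modular in all of its generic explicit Serre
weights, under the same hypotheses as theirs. The original proof ends
with a comparison of two lists of representations of inertia, carried
out case by case in each niveau. We replace this by the computation of
one base $l$ digit of one character.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The weight part of Serre's conjecture has been generalised to $\GL_n$
in \cite{ADP}, \cite{Her} and \cite{GHS}. For a representation which
is semisimple at $l$, the most basic of the predicted weights are those
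which come from sums of induced crystalline characters; these are the
\emph{explicit}, or \emph{obvious}, weights. On definite unitary
groups, the ordinary weights were treated in \cite{GG}, and
sufficiently generic locally irreducible representations of dimension
$3$ in \cite{EGH}. Barnet-Lamb, Gee and Geraghty then proved the
following result, the main theorem of \cite{BLGG}. The purpose of this
paper is to give a simpler proof of it (see Theorem~\ref{thm:main}).

\begin{ithm}\label{thm:A}
Let $l>2$ be a prime which splits completely in an imaginary CM field
$F$, and assume that no finite place of the maximal totally real
subfield $F^+$ ramifies in $F$. Let $\rbar:G_F\to\GL_3(\Flbar)$ be
irreducible with split ramification, and assume that
\begin{itemize}
\item $\rbar\cong\rbar_{l,\imath}(\Pi)$, where $\Pi$ is a RACSDC
  representation of $\GL_3(\A_F)$ of level prime to $l$, whose weight
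  $\mu$ satisfies $\mu_{\tau,1}-\mu_{\tau,3}\le l-3$ for all
  $\tau:F\hookrightarrow\C$;
\item the group $\rbar(G_{F(\zeta_l)})$ is adequate.
\end{itemize}
Then $\rbar$ is modular of every generic Serre weight
$a\in\Wexplicit(\rbar)$.
\end{ithm}

(The terminology is that of \cite{BLGG}, and is recalled below;
genericity is Definition~\ref{defn:generic}.)

We keep the global strategy of \cite{BLGG}. A lifting theorem shows
that $\rbar$ is modular for some Jordan--H\"older factor of the dual
Weyl module of highest weight $a$. At each place above $l$ there is at
most one unwanted factor, of highest weight $b$ say, and the problem is
to show that the local representation has no crystalline lift of Hodge
type $b$. In \cite[\S5]{BLGG} this is done by listing the
representations of inertia allowed by $a$, listing those allowed by
$b$, and comparing the lists separately in niveaux $1$, $2$ and $3$.
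There are nine pairs to consider in niveau $2$, and twelve congruences
modulo $l^3-1$ to refute in niveau $3$.

Our argument needs neither the lists nor the division by niveau. After
a twist, the Hodge--Tate weights belonging to $a$ and $b$ are
\[(l,\ x,\ y-l)\qquad\text{and}\qquad(y,\ x,\ 0),\]
and genericity says that no two of $0,x,y$ are consecutive modulo $l$.
The weight $a$ provides a power of a fundamental character of some
level $m$, whose exponent is written in base $l$ with ``digits'' taken
from $l,x,y-l$, the leading one being $y-l$. This exponent is negative.
Adding $l^m-1$ puts it in the standard range, and lowers its residue
modulo $l$ by one. The true last digit is therefore none of $0,x,y$,
and by Fontaine--Laffaille theory there is no lift of Hodge type $b$.

This is Lemma~\ref{lem:key}, and it is the only new step. The digits of
tame characters go back to Serre \cite[\S1]{Ser}, and carrying between
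them is a standard way to rewrite a tame type; cf.\
\cite[\S4]{Her} and \cite[\S2.2]{LLL}. No result proved in \cite{BLGG}
is assumed, so we include the global reduction. We quote the basic
theorems on Galois representations and base change, the lifting theorem
of \cite{BLGGT} and \cite{U2}, a theorem of Gao and Liu,
Fontaine--Laffaille theory, and Jantzen's decomposition of Weyl modules
for $\GL_3$. All of these are also inputs to \cite{BLGG}. From
Fontaine--Laffaille theory we need less than is used there: only the
range $[0,l-2]$, and only a statement which ignores coefficients and
multiplicities.

Later work goes beyond Theorem~\ref{thm:A} in several directions, by
considerably deeper methods. Under stronger genericity hypotheses,
computations of potentially crystalline deformation rings give all of
Herzig's weights for $n=3$ \cite{LLLM}, and the obvious weights for all
$n$ \cite{LLL}. Bartlett, Le Hung and Levin \cite{BLL} characterise the
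modular weights in dimension $3$, without genericity, in terms of
Breuil--M\'ezard cycles, whose explicit determination they announce as
forthcoming work. Bhatt, Gee and Kisin \cite{BGK} constrain the
reductions of crystalline representations of arbitrary weight (their
$\Wexplicit$ is a larger set than ours). We make no use of these
results.

The paper is arranged as follows. Section~\ref{sec:defs} recalls
algebraic modular forms and the notion of modularity of a given weight,
and Section~\ref{sec:lifting} states the lifting theorem.
Section~\ref{sec:conj} introduces the explicit weights, carries out the
global reduction, and defines the last digit of a tame character.
Section~\ref{sec:GL3} contains the digit computation and the proof of
Theorem~\ref{thm:A}.

\subsection{Notation}
Throughout, $l$, $F$ and $F^+$ are as in Theorem~\ref{thm:A}, $c$ is
complex conjugation, and Galois representations are continuous. Let
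$\cO$ be the ring of integers of $\Qlbar$, with residue field $\Flbar$.
Fix $\imath:\Qlbar\cong\C$. As $l$ splits completely, we may identify
the places $w|l$ of $F$ with the embeddings of $F$ in $\Qlbar$ or in
$\C$, and each $G_{F_w}$ with $\GQl$. Let $S_l$ be the set of places of
$F^+$ above $l$, and let $\tS_l$ consist of one place $\tv$ of $F$ above
each $v\in S_l$.

Write $I$ for the inertia subgroup of $\GQl$, and $\Q_{l^m}$ for the
unramified extension of $\Ql$ of degree $m$. The fundamental character
$\omega_m:I\to\Flbar^\times$ sends $g$ to the reduction of
$g(\varpi)/\varpi$, where $\varpi^{l^m-1}=l$. It has order $l^m-1$, and
$\omega_m=\omega_n^{(l^n-1)/(l^m-1)}$ if $m|n$. The cyclotomic
character $\epsilon$ has Hodge--Tate weight $-1$, and its reduction
restricts to $\omega_1$ on $I$.

Let $\Z^3_+$ be the set of integer triples $a$ with
$a_1\ge a_2\ge a_3$, and put $\eta=(2,1,0)$. A de Rham representation of
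$\GQl$ has \emph{Hodge type} $a$ if its Hodge--Tate weights are the
entries of $a+\eta$.

\section{Definitions}\label{sec:defs}
\subsection{}
For $a\in\Z^3_+$, let $W_a$ be the dual Weyl module of $\GL_3$ over
$\cO$ of highest weight $a$, and let $P_a=W_a\otimes_\cO\Flbar$, viewed
as a representation of $\GL_3(\F_l)$. We call $a$ a \emph{Serre weight}
if $a_1-a_2$ and $a_2-a_3$ are at most $l-1$. In that case the highest
weight vector of $P_a$ generates an irreducible subrepresentation
$F_a$, and all irreducible $\Flbar$-representations of $\GL_3(\F_l)$
arise in this way \cite[\S3]{Her}.

A (global) \emph{weight} is a tuple $a=(a_w)_{w|l}$ of elements of
$\Z^3_+$ with $a_{w^c,i}=-a_{w,4-i}$. It is determined by its
components at $\tS_l$, which are arbitrary, and it is a \emph{Serre
weight} if its components are. We write $W_a$, $P_a$ and $F_a$ for the
external tensor products over $w\in\tS_l$ of the modules just defined.

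An automorphic representation $\pi$ of $\GL_3(\A_F)$ is \emph{RACSDC of
weight $a$} if it is cuspidal, $\pi^c\cong\pi^\vee$, and $\pi_\infty$
has the infinitesimal character of the dual of the algebraic
representation of highest weight $a$. It has \emph{level prime to $l$}
if it is unramified above $l$. An automorphic or Galois representation
has \emph{split ramification} if every finite place at which it
ramifies is split over $F^+$. The following is the work of many people;
see \cite[Theorem 2.1.1]{BLGGT} and \cite{Car}.

\begin{thm}\label{thm:galois}
Let $\pi$ be RACSDC of weight $a$. The associated semisimple
representation $r=r_{l,\imath}(\pi):G_F\to\GL_3(\Qlbar)$ satisfies
$r^c\cong r^\vee\epsilon^{-2}$, and is de Rham of Hodge type $a_w$ at
each $w|l$. For a finite place $w$, the representation $\pi_w$ is
unramified if and only if $r|_{G_{F_w}}$ is unramified (for $w\nmid l$)
or crystalline (for $w|l$).
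\end{thm}

We write $\rbar_{l,\imath}(\pi)$ for the semisimplified reduction of
$r_{l,\imath}(\pi)$.

Let $G$ be the unitary group in three variables for $F/F^+$ which is
compact at the infinite places and quasi-split at the finite places.
Give it an integral model as in \cite[\S3.3]{CHT}, so that there are
isomorphisms $\iota_w:G(\cO_{F^+_v})\cong\GL_3(\cO_{F_w})$ at the split
places $v=ww^c$. In particular
$G(\cO_{F^+,l})\cong\prod_{w\in\tS_l}\GL_3(\Z_l)$ acts on $W_a$, $P_a$
and $F_a$. By a \emph{level} we mean a pair $(U,T)$, where
$U=\prod_vU_v$ is a compact open subgroup of $G(\A_{F^+}^\infty)$ and
$T\supset S_l$ is a finite set of split places of $F^+$, such that
\begin{itemize}
\item $U_v$ is hyperspecial for inert $v$;
\item $U_v\subset G(\cO_{F^+_v})$ for split $v$, with equality if
  $v|l$ or $v\notin T$;
\item some $U_v$ is torsion free.
\end{itemize}
(Thus $U$ is good and sufficiently small in the language of
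\cite{BLGG}.) For an $\cO$-module $W$ with an action of
$G(\cO_{F^+,l})$, set
\[S(U,W)=\{f:G(F^+)\backslash G(\A_{F^+}^\infty)\to W\ :\
f(gu)=u_l^{-1}f(g)\text{ for all }u\in U\}.\]
The set $G(F^+)\backslash G(\A_{F^+}^\infty)/U$ is finite, of order $h$
say. The groups $U\cap g^{-1}G(F^+)g$ are finite, hence trivial, so
evaluation at double coset representatives identifies $S(U,W)$ with
$W^h$. In particular $S(U,-)$ is exact.

Let $\T^T$ be the polynomial ring over $\cO$ in variables $T_w^{(j)}$,
where $1\le j\le3$ and $w$ runs over the places of $F$ above split
places outside $T$. It acts on $S(U,W)$, functorially in $W$, with
$T_w^{(j)}$ acting through the double coset of
$\iota_w^{-1}\operatorname{diag}(\varpi_w1_j,1_{3-j})$ for a uniformiser
$\varpi_w$. Let $A$ be $\Qlbar$ or $\Flbar$. A semisimple
representation $r:G_F\to\GL_3(A)$ is \emph{attached} to an
$\cO$-algebra homomorphism $\theta:\T^T\to A$ if it is unramified at
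all such $w$, and a geometric Frobenius at $w$ has characteristic
polynomial
\[X^3-\theta(T_w^{(1)})X^2+(\mathbf{N}w)\theta(T_w^{(2)})X
-(\mathbf{N}w)^3\theta(T_w^{(3)}).\]
These places have density one, so $\theta$ determines $r$.

The next theorem is the standard consequence of base change
\cite[Corollaire 5.3, Th\'eor\`eme 5.4]{Lab} and of the description of
$S(U,W_a)[1/l]$ in terms of automorphic forms
\cite[Proposition 3.3.2]{CHT}; for (1), see also
\cite[Theorem 2.3]{Gue}.

\begin{thm}\label{thm:bc}
Let $a$ be a weight.
\begin{enumerate}
\item For any level $(U,T)$, each system of eigenvalues of $\T^T$ on
  $S(U,W_a)[1/l]$ has an attached representation, which is crystalline
  of Hodge type $a_w$ at every $w|l$.
\item If $\pi$ is RACSDC of weight $a$, with level prime to $l$ and
  split ramification, then $r_{l,\imath}(\pi)$ is attached to such a
  system for some level $(U,T)$.
\end{enumerate}
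\end{thm}

In (2), the last condition on a level is arranged by shrinking $U$ at
one split place not dividing $l$.

\begin{defn}
An irreducible $\rbar:G_F\to\GL_3(\Flbar)$ is \emph{modular of} (Serre)
\emph{weight} $a$ if, for some level $(U,T)$, it is attached to a
homomorphism $\thetabar:\T^T\to\Flbar$ with
$S(U,F_a)_{\ker\thetabar}\ne0$. This depends only on the isomorphism
class of $F_a$.
\end{defn}

\begin{lem}\label{lem:reduction}
Let $\rbar:G_F\to\GL_3(\Flbar)$ be irreducible, and let $a$ be a Serre
weight.
\begin{enumerate}
\item If $\rbar$ is modular of weight $a$, then $\rbar|_{G_{F_w}}$ has
  a crystalline lift of Hodge type $a_w$ for every $w|l$.
\item If $\rbar\cong\rbar_{l,\imath}(\pi)$ with $\pi$ as in
  Theorem~\ref{thm:bc}(2), then $\rbar$ is modular of weight $b$ for
  some Jordan--H\"older factor $F_b$ of $P_a$.
\end{enumerate}
\end{lem}

\begin{proof}
For any level, $M=S(U,W_a)$ is finite free over $\cO$, with reduction
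$S(U,P_a)$. Choose a full flag in $M[1/l]$ stable under the commutative
ring $\T^T$. Intersecting it with $M$ triangularises the action over
the valuation ring $\cO$. Hence $S(U,P_a)_{\ker\thetabar}\ne0$ if and
only if $\thetabar$ is the reduction of a system of eigenvalues on
$M[1/l]$.

In (1), the inclusion $F_a\subset P_a$ therefore gives such a system
lifting $\thetabar$. The representation attached to it by
Theorem~\ref{thm:bc}(1) lifts $\rbar$, and we restrict it to $G_{F_w}$.
In (2), Theorem~\ref{thm:bc}(2) shows that $\rbar$ is attached to some
$\thetabar$ with $S(U,P_a)_{\ker\thetabar}\ne0$, and we conclude by
exactness.
\end{proof}

\section{A lifting theorem}\label{sec:lifting}
\subsection{}
A crystalline representation $\GQl\to\GL_3(\cO)$ is \emph{potentially
diagonalizable} if its restriction to some open subgroup lies on the
same irreducible component of the geometric generic fibre of a
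crystalline lifting ring as a direct sum of characters
\cite[\S1.4]{BLGGT}. This holds trivially if some such restriction is
itself a direct sum of characters. The only other case that we need is,
up to a twist, the main theorem of \cite{GL}.

\begin{thm}[Gao--Liu]\label{thm:GL}
A crystalline representation of $\GQl$ whose Hodge--Tate weights differ
by at most $l-1$ is potentially diagonalizable.
\end{thm}

A finite subgroup $H$ of $\GL_3(\Flbar)$ is \emph{adequate} if
$l\ne3$, both $H^1(H,\Flbar)$ and $H^1(H,\mathfrak{gl}_3(\Flbar))$
vanish, and $M_3(\Flbar)$ is spanned by the semisimple elements of $H$
(see \cite{Tho} and \cite[Appendix A]{U2}). The following is a special
case of \cite[Theorem A.4.1]{U2}, which extends
\cite[Theorem 4.4.1]{BLGGT} to adequate images.

\begin{thm}\label{thm:lifting}
Let $\Pi$ be RACSDC of level prime to $l$, with $r_{l,\imath}(\Pi)$
potentially diagonalizable at every $w|l$. Put
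$\rbar=\rbar_{l,\imath}(\Pi)$, and suppose that
$\rbar(G_{F(\zeta_l)})$ is adequate. Let $S\supset S_l$ be a finite set
of split places of $F^+$ outside which $\rbar$ is unramified. For each
$v\in S$, let $\rho_\tv$ be a lift to $\cO$ of $\rbar|_{G_{F_\tv}}$ at
one place $\tv|v$. For $v|l$, suppose that $\rho_\tv$ is crystalline
and potentially diagonalizable, with distinct Hodge--Tate weights.

Then $\rbar$ has a lift $r_{l,\imath}(\pi)$, with $\pi$ RACSDC, which
is unramified outside $S$, and which at each $\tv|l$ is crystalline
with the same Hodge--Tate weights as $\rho_\tv$.
\end{thm}

Two further hypotheses of \cite{U2} are automatic here. We have
$\zeta_l\notin F$, because $l>2$ is unramified in $F$. Also, the pairing
which expresses the conjugate self-duality of $\rbar$ is symmetric or
alternating by Schur's lemma, hence symmetric since the dimension is
odd. By \cite[Lemma 2.1.1]{CHT}, $\rbar$ thus extends to a homomorphism
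from $G_{F^+}$ to the group $\mathcal{G}_3(\Flbar)$ defined there, with
multiplier the reduction of the totally odd character
$\epsilon^{-2}\delta_{F/F^+}$, where $\delta_{F/F^+}$ is the quadratic
character of $F/F^+$.

\section{Serre weight conjectures}\label{sec:conj}
\subsection{}
We now recall the explicit weights, and apply the lifting theorem to
them as in \cite[\S4]{BLGG}.

\begin{defn}\label{defn:explicit}
Let $\rhobar:\GQl\to\GL_3(\Flbar)$ be semisimple. A Serre weight
$a\in\Z^3_+$ lies in $\Wexplicit(\rhobar)$ if $\rhobar$ is a direct sum
of representations
\[\Ind_{G_{\Q_{l^m}}}^{\GQl}\psi,\qquad
\psi|_I=\omega_m^{-(c_0+c_1l+\dots+c_{m-1}l^{m-1})},\]
whose tuples $(c_0,\dots,c_{m-1})$, taken together, form a permutation
of $a+\eta$. If $\rbar:G_F\to\GL_3(\Flbar)$ is semisimple at all $w|l$,
then $\Wexplicit(\rbar)$ consists of the global Serre weights $a$ with
$a_w\in\Wexplicit(\rbar|_{G_{F_w}})$ for all $w|l$.
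\end{defn}

The unramified twists which appear in the definition in \cite{BLGG}
have been absorbed into the characters $\psi$. As there, the assertion
$a\in\Wexplicit(\rbar)$ includes the semisimplicity of $\rbar$ above
$l$.

\begin{lem}\label{lem:locallift}
If $a\in\Wexplicit(\rhobar)$, then some crystalline lift of $\rhobar$
of Hodge type $a$ is potentially diagonalizable.
\end{lem}

\begin{proof}
Consider one summand $\Ind\psi$. Let $\phi$ be the arithmetic Frobenius
of $K=\Q_{l^m}$, and let $\xi:G_K\to\cO_K^\times$ be a Lubin--Tate
character. Then $\xi$ is crystalline, has Hodge--Tate weight $-1$ at the
inclusion $K\subset\Qlbar$ and $0$ at the other embeddings, and reduces
to $\omega_m$ on $I$. So an unramified twist of
$\prod_k(\phi^k\circ\xi)^{-c_k}$ lifts $\psi$, and its induction to
$\GQl$ is crystalline with Hodge--Tate weights $c_0,\dots,c_{m-1}$. The
sum of these inductions lifts $\rhobar$, has Hodge type $a$, and
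becomes a direct sum of characters over $\Q_{l^6}$.
\end{proof}

\begin{cor}\label{cor:somefactor}
Let $\rbar$ be as in Theorem~\ref{thm:A}, and let
$a\in\Wexplicit(\rbar)$. Then $\rbar$ is modular of weight $b$ for some
Jordan--H\"older factor $F_b$ of $P_a$.
\end{cor}

\begin{proof}
At each $w|l$, the representation $r_{l,\imath}(\Pi)$ is crystalline
with Hodge--Tate weights differing by at most $(l-3)+2$, so it is
potentially diagonalizable by Theorem~\ref{thm:GL}. Let $S$ consist of
$S_l$ and the places below those at which $\rbar$ ramifies; all of
these split in $F$. Apply Theorem~\ref{thm:lifting}, taking for
$\rho_\tv$ the lift of Hodge type $a_\tv$ from
Lemma~\ref{lem:locallift} if $v|l$, and the restriction of
$r_{l,\imath}(\Pi)$ otherwise. By Theorem~\ref{thm:galois}, the
resulting $\pi$ has weight $a$, level prime to $l$ and split
ramification. Now use Lemma~\ref{lem:reduction}(2).
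\end{proof}

\subsection{Fontaine--Laffaille theory}
We will tell representations of $I$ apart by the following invariant of
their characters.

\begin{defn}
If $\chi=\omega_m^{-e}$ with $0\le e<l^m-1$, the \emph{last digit} of
$\chi$ is the class of $e$ in $\Z/l\Z$.
\end{defn}

This is independent of $m$. Indeed, replacing $m$ by a multiple $n$
multiplies $e$ by $(l^n-1)/(l^m-1)$, which is congruent to $1$ modulo
$l$.

\begin{thm}[Fontaine--Laffaille]\label{thm:FL}
Let $\rho:\GQl\to\GL_n(\cO)$ be crystalline, with Hodge--Tate weights
in $[0,l-2]$. Then each character of $I$ in the semisimplified
reduction of $\rho$ has the form
$\omega_m^{-(d_0+d_1l+\dots+d_{m-1}l^{m-1})}$ for some $m$, where every
$d_k$ is a Hodge--Tate weight of $\rho$. In particular, its last digit
is the class of a Hodge--Tate weight of $\rho$.
\end{thm}

This is \cite[Th\'eor\`emes 5.3 and 8.4]{FL}, applied to the
$\Z_l$-representation underlying a model of $\rho$ over a finite
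extension of $\Z_l$.

\section{Explicit results for $\GL_3$}\label{sec:GL3}
\subsection{}
It remains to identify the factor in Corollary~\ref{cor:somefactor}. A
Serre weight $a\in\Z^3_+$ is in the \emph{upper alcove} if
\[a_1-a_2\le l-2,\qquad a_2-a_3\le l-2,\qquad a_1-a_3\ge l-1,\]
and we then put $a'=(a_3+l-2,\ a_2,\ a_1-l+2)$. The following result of
Jantzen is \cite[Proposition 3.18]{Her}.

\begin{lem}\label{lem:weyl}
Let $a\in\Z^3_+$ be a Serre weight. If $a$ is in the upper alcove, the
Jordan--H\"older factors of $P_a$ are $F_a$ and $F_{a'}$. Otherwise
$P_a=F_a$.
\end{lem}

\begin{defn}\label{defn:generic}
A Serre weight $a\in\Z^3_+$ is \emph{generic} if it satisfies none of
the following:
\begin{enumerate}
\item $a$ is in the upper alcove and $a_1-a_3=l-1$;
\item $a_2-a_3=l-2$ and $a_1-a_2\ge2$;
\item $a_1-a_2=l-2$ and $a_2-a_3\ge2$.
\end{enumerate}
A global Serre weight is \emph{generic} if all of its components are.
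\end{defn}

\begin{lem}\label{lem:key}
Let $a\in\Wexplicit(\rhobar)$ be generic and in the upper alcove. Then
$\rhobar$ has no crystalline lift of Hodge type $a'$.
\end{lem}

\begin{proof}
Twisting by $\epsilon^{-k}$ adds $(k,k,k)$ to Hodge types and to
explicit weights, so we may assume that $a_1=l-2$. Putting $x=a_2+1$
and $y=a_3+l$, we have
\[a+\eta=(l,\ x,\ y-l),\qquad a'+\eta=(y,\ x,\ 0).\]
As condition (1) of Definition~\ref{defn:generic} fails,
$a_1-a_3\ge l$. So $a_1-a_2$ and $a_2-a_3$ are both at least $2$, and
as (2) and (3) fail, both are at most $l-3$. In other words,
\[x\ge2,\qquad y-x\ge2,\qquad l-y\ge2.\]
Thus $D=\{0,x,y\}\subset\Z/l\Z$ contains no two consecutive classes.
Since $0<x<y\le l-2$, it suffices by Theorem~\ref{thm:FL} to find a
character in $\rhobar|_I$ whose last digit is not in $D$.

Take the summand $\Ind\psi$ of Definition~\ref{defn:explicit} whose
tuple contains $y-l$. Its restriction to $I$ contains all the
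characters $\psi^{l^j}|_I$, and raising to the power $l$ permutes the
$c_k$ cyclically. So $\rhobar|_I$ contains a character $\omega_m^{-e}$
with
\[e=c_0+c_1l+\dots+c_{m-1}l^{m-1},\qquad c_{m-1}=y-l,\qquad
c_k\in\{x,l\}\ \text{ for }k<m-1.\]
The terms with $k<m-1$ have a non-negative sum which is at most
$\sum_{k=1}^{m-1}l^k<2l^{m-1}$. Hence
\[1-l^m\ \le\ (y-l)l^{m-1}\ \le\ e\ <\ (y-l+2)l^{m-1}\ \le\ 0.\]
The last digit of $\omega_m^{-e}$ is therefore the class of $e+l^m-1$,
which is the class of $c_0-1$. The class of $c_0$ lies in $D$, so that
of $c_0-1$ does not.
\end{proof}

\begin{thm}\label{thm:main}
Let $\rbar$ satisfy the hypotheses of Theorem~\ref{thm:A}. If
$a\in\Wexplicit(\rbar)$ is generic, then $\rbar$ is modular of weight
$a$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:somefactor} and Lemma~\ref{lem:weyl}, $\rbar$ is
modular of a weight $b$ such that, for each $w\in\tS_l$, either
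$b_w=a_w$, or $a_w$ is in the upper alcove and $b_w=a_w'$. By
Lemma~\ref{lem:reduction}(1), $\rbar|_{G_{F_w}}$ has a crystalline lift
of Hodge type $b_w$, so Lemma~\ref{lem:key} excludes the second
possibility. Hence $b=a$.
\end{proof}

\begin{rem}
It is observed in \cite[Remark 5.1.5]{BLGG} that genericity is not
needed at places where $\rbar$ is irreducible, and that only condition
(1) has to be excluded at places of niveau $1$. This can also be read
off from the digits. Normalise an upper alcove weight
$a\in\Wexplicit(\rhobar)$ as above, so that now we only know that
$0<x<y<l$. Suppose that $\rhobar$ has a crystalline lift of Hodge type
$a'$. Since the Hodge--Tate weights lie in $[0,l-1]$, the full form of
Fontaine--Laffaille theory gives $a'\in\Wexplicit(\rhobar)$ (see
\cite{Bar}).

If $\rhobar$ is irreducible, then $m=3$, and the reduction of $e$
modulo $l^3-1$ must have digits $0,x,y$ in some order. But its digits
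are $(l-1,x,y)$ if $c_0=l$. If $c_0=x$, they are $(x-1,0,y+1)$, or
$(x,0,0)$ when $y=l-1$.

If $\rhobar|_I$ is a sum of powers of $\omega_1$ and $y\le l-2$, then
$\rhobar|_I\cong1\oplus\omega_1^{-x}\oplus\omega_1^{-y}$. These
characters are distinct, so all the summands in
Definition~\ref{defn:explicit} for $a$ have $m=1$. This gives
$\rhobar|_I\cong\omega_1^{-1}\oplus\omega_1^{-x}\oplus\omega_1^{-(y-1)}$,
which does not contain the trivial character.
\end{rem}

\end{document}
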